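\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\hs}{\operatorname{hs}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Sharp convergence rates for norms of tensor power operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubrun and M\"uller-Hermes showed that the $k$th root of the injective-to-projective norm of $\phi^{\otimes k}$ tends to the $2$-dominated norm of $\phi$. We show that the worst-case logarithmic error for operators of rank $n$ has order $(\log n)/k$ over the reals and $\log(nk)/k$ over the complex numbers. For complex uniformly convex spaces we find the optimal polynomial correction, and for complex Hilbert spaces we compute the norm of every tensor power up to a factor $O(\log k)$. We also answer a question of Aubrun and Szarek on maximally entangled states.
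\end{abstract}
\maketitle

\section{Introduction}

Let $\phi:X\to Y$ be a bounded operator between Banach spaces over $\K\in\{\R,\C\}$. Write $\|\phi^{\otimes k}\|_{\e\to\pi}$ for the norm of its $k$th tensor power, acting from the injective tensor power of $X$ to the projective tensor power of $Y$. Aubrun and M\"uller-Hermes \cite{limit} proved that
\begin{equation}\label{eq:limit}
\lim_{k\to\infty}\|\phi^{\otimes k}\|_{\e\to\pi}^{1/k}=\gamma_2^*(\phi),
\end{equation}
where $\gamma_2^*$ is the $2$-dominated norm. We determine the speed of this convergence, which turns out to depend on the field. Let $L_\K(n,k)$ be the supremum of $\gamma_2^*(\phi)^k/\|\phi^{\otimes k}\|_{\e\to\pi}$ over all nonzero operators of rank at most $n$ between Banach spaces over $\K$. We show (Theorem~\ref{thm:rank}) that, for $n\geq2$ and $k\geq1$,
\begin{equation}\label{eq:main}
n\leq L_\R(n,k)\leq Cn^2\log n,\qquad
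\frac{1+k(n-1)}{e}\leq L_\C(n,k)\leq Cnk\log(2k).
\end{equation}
Hence the largest value of $\log\gamma_2^*(\phi)-\frac1k\log\|\phi^{\otimes k}\|_{\e\to\pi}$ is, up to absolute constant factors,
\begin{equation}\label{eq:rates}
\frac{\log n}{k}\quad\text{if }\K=\R,\qquad\qquad\frac{\log(nk)}{k}\quad\text{if }\K=\C .
\end{equation}

The two middle inequalities in \eqref{eq:main} are new. The bound $L_\K\geq n$ is elementary, and the last inequality comes from the random tensors used in \cite{limit} (see also \cite{GFE,AS,KT,DM}). It was known that $L_\R(n,k)$ is bounded in $k$: this follows from a construction in \cite{cones} based on the Hurwitz matrix equations, whose solutions have size exponential in $n$. Whether a similar construction exists over $\C$ was left open in \cite[Problem~8.27]{AS} and \cite[Section~4.1]{radii}, even for $n=2$. By \eqref{eq:main}, it does not.

The polynomial loss in the complex case is not special to the worst operator. If $X$ and $Y^*$ are smooth complex spaces with moduli of convexity of power types $p$ and $q$, then every $2$-dominated operator of rank at least two satisfies
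\begin{equation}\label{eq:convex}
\|\phi^{\otimes k}\|_{\e\to\pi}\leq C_\phi\,k^{-\frac1p-\frac1q}\,\gamma_2^*(\phi)^k
\end{equation}
(Theorem~\ref{thm:convex}). The exponent is optimal for all $p,q\geq2$, and for $p,q>2$ there are operators for which \eqref{eq:convex} is the exact order.

Finally, we give a formula which is valid for each $k$ and does not involve the rank. For an operator between complex Hilbert spaces, let $\sigma_m(\phi)$ be the sum of its $m$ largest singular values. Up to a factor $O(\log k)$, the norm $\|\phi^{\otimes k}\|_{\e\to\pi}$ equals
\[
\|\phi\|^k+\frac1k\sum_{m\geq1}\frac{\sigma_m(\phi)^k}{m^2}
\]
(Theorem~\ref{thm:hilbert}). For earlier work on a fixed power, see \cite{John} and, for two factors, \cite{NPS}. We do not know the exact order of $L_\K(n,k)$ itself; the remaining gaps are stated in Section~\ref{sec:open}.

\section{Preliminaries on tensor norms, operator ideals and convexity}

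The letters $C,c$ denote positive constants, which are absolute unless stated otherwise and may change from line to line. We write $[n]=\{1,\dots,n\}$, and $p'$ is the exponent conjugate to $p$.

\subsection{Tensor norms}

All tensor products are algebraic. We view $z\in X^{\otimes k}$ as a $k$-linear form on $X^*$, and the injective norm $\|z\|_\e$ is the norm of this form. The projective norm $\|z\|_\pi$ is the infimum of $\sum_l\|x_1^l\|\cdots\|x_k^l\|$ over representations $z=\sum_l x_1^l\otimes\dots\otimes x_k^l$. The two norms are dual in finite dimensions, and tensor products of contractions are contractions for each of them. The Hilbertian norm on a tensor power of a Hilbert space is written $\|\cdot\|_h$, and the operator norms $\|\cdot\|_{\e\to h}$ and $\|\cdot\|_{h\to\pi}$ have the evident meaning.

Unless another norm is specified, $\K^n$ is Euclidean. A tensor $z\in(\K^n)^{\otimes k}$ has coefficients $(z_i)_{i\in[n]^k}$ and is identified with the form
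\[
z(x_1,\dots,x_k)=\sum_i z_i\,x_1(i_1)\cdots x_k(i_k).
\]
It is a \emph{sign tensor} if all $z_i$ equal $\pm1$. For $s\in[0,\infty)^n$, let $D_s$ be the diagonal operator with entries $s_a$, and set
\[
U_z(s)=\sum_i s_{i_1}\cdots s_{i_k}|z_i|^2 .
\]
By duality, $\|D_s^{\otimes k}\|_{\e\to\pi}$ is the supremum of $|\sum_i s_{i_1}\cdots s_{i_k}z_iw_i|$ over $\|z\|_\e,\|w\|_\e\leq1$. The Cauchy--Schwarz inequality and the choice $w=\bar z$ give
\begin{equation}\label{eq:diag}
\|D_s^{\otimes k}\|_{\e\to\pi}=\sup\{U_z(s):\|z\|_\e\leq1\}.
\end{equation}

\subsection{The $2$-summing and $2$-dominated norms}

We refer to \cite{DJT} and \cite[Section~2]{limit} for the following facts. By Pietsch's theorem, the $2$-summing norm $\pi_2(u)$ of an operator $u$ on $X$ is the least constant $a$ for which some probability measure $\mu$ on the weak$^*$ compact ball $B_{X^*}$ satisfies
\[
\|ux\|^2\leq a^2\int|f(x)|^2\,d\mu(f)\qquad(x\in X).
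\]
We call $\mu$ a Pietsch measure. If $u$ takes values in a Hilbert space $H$, and $\hs$ is the Hilbert--Schmidt norm, then
\begin{equation}\label{eq:pi2}
\pi_2(u)=\sup\{\hs(u\alpha):\alpha:H\to X,\ \|\alpha\|\leq1\}.
\end{equation}
The norm $\gamma_2^*(\phi)$ is the infimum of $\pi_2(\phi_1)\pi_2(\phi_2^*)$ over factorizations $\phi=\phi_2\phi_1$ through a Hilbert space. Trace duality gives
\begin{equation}\label{eq:trace}
\gamma_2^*(\phi)=\sup|\tr(\beta\phi\alpha)|,
\end{equation}
where $\alpha:H\to X$ and $\beta:Y\to H$ are contractions and $H$ is a finite-dimensional Hilbert space.

\subsection{Uniform convexity}

Let $2\leq p<\infty$. We say that $X$ is \emph{$(p,K)$-convex} if
\begin{equation}\label{eq:smooth}
\|f+h\|+\|f-h\|\leq2+K\|h\|^{p'}\qquad(f,h\in X^*,\ \|f\|=1).
\end{equation}
By Lindenstrauss' duality formula \cite[Section~1.e]{LT}, this holds for some $K$ exactly when $X$ has modulus of convexity of power type $p$. Such spaces are reflexive. The property passes to subspaces by the Hahn--Banach theorem. A space is \emph{smooth} if each unit vector has a unique norming functional. For $1<r<\infty$, the space $L^r$ is smooth and has power type $\max(r,2)$.

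\section{Proof of the main estimates in finite dimensions}

\subsection{Real tensors}

A net argument, recalled in the appendix, gives a sign tensor $\theta\in(\C^n)^{\otimes k}$ with
\begin{equation}\label{eq:random}
\|\theta\|_\e\leq C\sqrt{nk\log(2k)}.
\end{equation}
Over the reals, we can replace $k$ by $\min(n,k)$ in this bound. As in \cite{cones}, we use anticommuting generators. The additional point is that products of unit vectors form a set of dimension $O(n^2)$, however large the Clifford algebra is.

\begin{prop}\label{prop:clifford}
For $n\geq2$ and $k\geq1$, there is a sign tensor $z\in(\R^n)^{\otimes k}$ whose real injective norm is at most $Cn\sqrt{\log n}$.
\end{prop}

\begin{proof}
By \eqref{eq:random}, we may assume that $k>n$. Consider the real Clifford algebra generated by $\R^n$ with the relations $x^2=\|x\|^2$. Declare its usual basis $(e_A)_{A\subset[n]}$ to be orthonormal. Left multiplication by a generator $e_a$ is an involutive signed permutation of this basis, so it is symmetric. Left multiplication by a unit vector is therefore a symmetric involution, hence an isometry. Thus $\|x_1\cdots x_j\|=\|x_1\|\cdots\|x_j\|$ for all vectors $x_1,\dots,x_j$.

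We use the following form of the Cartan--Dieudonn\'e theorem: if $x_1,\dots,x_j$ are unit vectors and $y$ is a unit vector in their span, then $x_1\cdots x_jy$ is, up to sign, a product of $j-1$ unit vectors. This is clear for $j=1$. For $j\geq2$, choose a unit vector $w\in\operatorname{span}(x_1,\dots,x_{j-1})$ such that $y\in\operatorname{span}(w,x_j)$, and write
\[
x_1\cdots x_jy=(x_1\cdots x_{j-1}w)(wx_jy).
\]
A product of three vectors in a plane is a vector, as one sees by expanding in an orthonormal basis of the plane. So $wx_jy$ is a unit vector, and the assertion follows by induction.

In a list of more than $n$ vectors, one lies in the span of its predecessors. Every product of $k$ unit vectors is thus, up to sign, a product of $m$ unit vectors, where $m\in\{n-1,n\}$ has the parity of $k$. By Lemma~\ref{lem:random}, there is an element $\theta=\sum_A\pm e_A$ such that
\[
|\langle\theta,x_1\cdots x_m\rangle|\leq C\sqrt{nm\log(2m)}
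\]
for all unit vectors $x_j$. The form $z(x_1,\dots,x_k)=\langle\theta,x_1\cdots x_k\rangle$ obeys the same bound. It is a sign tensor because a product of generators equals $\pm e_A$ for some $A$.
\end{proof}

\subsection{Complex tensors}

The obstruction over $\C$ comes from Cauchy's estimates. The next lemma is a dual form of the fact that the $W$ state has bounded complex projective norm; see \cite{FL} for the real and complex norms of this state when $k=3$.

\begin{lem}\label{lem:gradient}
Let $z\in(\C^n)^{\otimes k}$ satisfy $\|z\|_\e\leq1$, and let $x=(x_1,\dots,x_k)$ consist of unit vectors. Denote by $G_j(x)$ the linear functional obtained from $z(x)$ by leaving the $j$th variable free. Then
\[
\sum_{j=1}^k\|G_j(x)\|^2\leq e+(k-1)|z(x)|^2 .
\]
\end{lem}

\begin{proof}
Take $h_j\perp x_j$ with $\sum_j\|h_j\|^2\leq1$, and set $P(\zeta)=z(x_1+\zeta h_1,\dots,x_k+\zeta h_k)$. For $|\zeta|=1$ we have $|P(\zeta)|^2\leq\prod_j(1+\|h_j\|^2)\leq e$. Parseval's identity gives
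\[
|z(x)|^2+\Big|\sum_jG_j(x)(h_j)\Big|^2=|P(0)|^2+|P'(0)|^2\leq e .
\]
The supremum of the second term over $(h_j)$ is $\sum_j(\|G_j(x)\|^2-|z(x)|^2)$.
\end{proof}

\begin{thm}\label{thm:overlap}
Every $z\in(\C^n)^{\otimes k}$ satisfies
\[
\|z\|_\e^2\geq\frac{1+k(n-1)}{e\,n^k}\,\|z\|_h^2 .
\]
\end{thm}

\begin{proof}
Assume that $\|z\|_\e=1$, and apply Lemma~\ref{lem:gradient} to independent, uniformly chosen basis vectors. We have $\E|z(x)|^2=n^{-k}\|z\|_h^2$ and $\E\|G_j(x)\|^2=n^{1-k}\|z\|_h^2$, which gives the result.
\end{proof}

The same idea controls certain differences of elementary tensors.

\begin{lem}\label{lem:secant}
Let $u_j\perp v_j$ be vectors in $\C^n$, and let $\xi=\bigotimes_{j=1}^k(u_j+v_j)-\bigotimes_{j=1}^ku_j$. Then $\|\xi\|_\pi\leq5\|\xi\|_h$.
\end{lem}

\begin{proof}
We may assume that $\xi\neq0$ and $\|u_j+v_j\|=1$. With $\rho=\prod_j\|u_j\|^2$, we have $\|\xi\|_h^2=1-\rho$. If $\rho\leq1/2$, the bound $\|\xi\|_\pi\leq2$ suffices. Otherwise
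\[
A:=\sum_j\|v_j\|^2\leq-\log\rho\leq2(1-\rho)<1 .
\]
Given $\|z\|_\e\leq1$, the polynomial $P(\zeta)=z(u_1+\zeta v_1,\dots,u_k+\zeta v_k)$ is bounded by $\sqrt e$ on the disc $|\zeta|\leq A^{-1/2}$. The Schwarz lemma gives $|P(1)-P(0)|\leq2\sqrt{eA}\leq5\|\xi\|_h$. Now take the supremum over $z$.
\end{proof}

\subsection{Diagonal operators}

Let $s_1\geq\dots\geq s_n\geq0$, and put $s_m=0$ for $m>n$. Write $\sigma_m=s_1+\dots+s_m$ and $N_k=\sum_{m\geq1}\sigma_m^k/m^2$.

\begin{prop}\label{prop:diag}
For $k\geq2$ and either field,
\[
\frac{c\,N_k}{k\log k}\leq\|D_s^{\otimes k}\|_{\e\to\pi}\leq N_k .
\]
Over $\C$, we also have $\|D_s^{\otimes k}\|_{\e\to\pi}\leq s_1^k+\frac{2e}{k}N_k$.
\end{prop}

\begin{proof}
By padding with zeros and by continuity, we may assume that $n=2^L\geq2$ and $s_1>s_2$.

\emph{Upper bounds.} Fix $z$ with $\|z\|_\e\leq1$. For $0\leq t\leq s_1$, let $s(t)$ be the vector with entries $(s_a-t)_+$. Put $S(t)=\sum_a(s_a-t)_+$ and $u(t)=U_z(s(t))$. These functions are continuous and piecewise polynomial. Since $S'=-m$ on $(s_{m+1},s_m)$, summation by parts gives
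\begin{equation}\label{eq:integral}
\int_0^{s_1}S^{k-1}\,dt=\frac1k\sum_{m\geq1}\frac{S(s_{m+1})^k}{m(m+1)}\leq\frac{N_k}k .
\end{equation}
Let $g=(g_1,\dots,g_k)$, where $g_j(a)=\pm(s_a-t)_+^{1/2}$ with independent uniform signs. Then $\|g_j\|^2=S(t)$ and $\E|z(g)|^2=u(t)$. The partial derivatives of $U_z$ are nonnegative, so
\[
-u'(t)\leq\sum_{a=1}^n\partial_aU_z(s(t))=\sum_{j=1}^k\E\|G_j(g)\|^2 .
\]
The right side is at most $kS^{k-1}$. As $u(s_1)=0$, we obtain $u(0)\leq N_k$ from \eqref{eq:integral}.

Over $\C$, Lemma~\ref{lem:gradient} and homogeneity give the better inequality
\[
-u'\leq eS^{k-1}+ku/S .
\]
On $[0,s_2]$, define $w(t)=\int_t^{s_2}S^{k-1}$ and $\Delta(t)=u(t)-2ew(t)-(s_1-t)^k$. On this interval $S'\leq-2$, so that $w\leq S^k/(2k)$. Also $S(t)\geq s_1-t\geq s_1-s_2>0$. Hence
\[
-\Delta'\leq\frac{k\Delta}S+\Big(\frac{2ekw}S-eS^{k-1}\Big)+\Big(\frac{k(s_1-t)^k}S-k(s_1-t)^{k-1}\Big)\leq\frac{k\Delta}S .
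\]
We have $u(s_2)=(s_1-s_2)^k|z_{1,\dots,1}|^2$, so $\Delta(s_2)\leq0$. Gr\"onwall's lemma yields $\Delta(0)\leq0$. Thus $u(0)\leq s_1^k+2eN_k/k$, and both upper bounds follow from \eqref{eq:diag}.

\emph{Lower bound.} Set $\tau_\ell=\sigma_{2^\ell}$ and $b_\ell=2^{-\ell}\tau_\ell^k$ for $\ell\geq0$, and $\tau_{-1}=0$. Call $\ell\geq0$ \emph{good} if $\tau_\ell^k\geq\frac32\tau_{\ell-1}^k$. The index $0$ is good, and no $\ell>L$ is good. If $\ell$ is not good, then $b_\ell\leq\frac34b_{\ell-1}$. Therefore
\begin{equation}\label{eq:good}
N_k\leq2\sum_{\ell\geq0}b_\ell\leq8\sum_{\ell\text{ good}}b_\ell .
\end{equation}
Let $P_\ell$ be the projection onto the first $2^\ell$ coordinates, with $P_{-1}=0$. Write $k=k_1+k_2$ with $k_1,k_2\geq k/3$. For fixed $r$, the coordinate projections $Q_\ell^r=P_\ell^{\otimes r}-P_{\ell-1}^{\otimes r}$ have mutually orthogonal ranges. Choose sign tensors $\theta_\ell\in(\C^{2^\ell})^{\otimes k}$ as in \eqref{eq:random}, and define the real tensor
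\[
z=\sum_{\ell=0}^L2^{-\ell/2}\,(Q_\ell^{k_1}\otimes Q_\ell^{k_2})\,\theta_\ell .
\]
For complex unit vectors $x_j$, put $\xi=x_1\otimes\dots\otimes x_{k_1}$ and $\eta=x_{k_1+1}\otimes\dots\otimes x_k$. Lemma~\ref{lem:secant} applies to $Q_\ell^{k_1}\xi$ and $Q_\ell^{k_2}\eta$, with $u_j=P_{\ell-1}x_j$ and $v_j=(P_\ell-P_{\ell-1})x_j$. It gives
\[
|z(x_1,\dots,x_k)|\leq C\sqrt{k\log k}\,\sum_\ell\|Q_\ell^{k_1}\xi\|_h\|Q_\ell^{k_2}\eta\|_h\leq C\sqrt{k\log k}.
\]
So $\|z\|_\e^2\leq Ck\log k$ over either field. On the other hand,
\[
U_z(s)=\sum_{\ell=0}^L2^{-\ell}(\tau_\ell^{k_1}-\tau_{\ell-1}^{k_1})(\tau_\ell^{k_2}-\tau_{\ell-1}^{k_2})
\geq\big(1-(2/3)^{1/3}\big)^2\sum_{\ell\text{ good}}b_\ell .
\]
We conclude by \eqref{eq:diag} and \eqref{eq:good}.
\end{proof}

\subsection{Injective-to-Hilbertian norms on convex spaces}

The upper bound in \eqref{eq:limit} rests on the inequality $\|u^{\otimes k}\|_{\e\to h}\leq\pi_2(u)^k$. Over $\C$, uniform convexity improves it by a power of $k$, with a constant that does not depend on the dimension.

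\begin{prop}\label{prop:convex}
Let $E$ be a finite-dimensional complex $(p,K)$-convex space and $H$ a Hilbert space. If $u:E\to H$ satisfies $\pi_2(u)\leq1$ and $\|u\|\leq\lambda<1$, then
\[
\|u^{\otimes k}\|_{\e\to h}\leq\frac{2e^{4K}}{1-\lambda}\,k^{-1/p}.
\]
\end{prop}

\begin{proof}
By Carath\'eodory's theorem, $u$ has a finitely supported Pietsch measure $\mu$, which we may take on the unit sphere of $E^*$. For each $f$ in its support, choose a unit vector $x_f$ with $f(x_f)=1$. For $f,g$ in the support, set $h_{f,g}=g-g(x_f)f$. Then $\|h_{f,g}\|\leq2$ and $h_{f,g}(x_f)=0$. Consider the positive semidefinite Hermitian forms
\[
A(x)=\|ux\|^2,\qquad B(x)=\int|f(x)|^2\,d\mu(f),\qquad D(x)=\iint|h_{f,g}(x)|^2\,d\mu(f)\,d\mu(g).
\]
We have $A\leq B$. Decomposing $x=f(x)x_f+(x-f(x)x_f)$, we find that
\[
\|ux\|\leq\lambda|f(x)|+\Big(\int|h_{f,g}(x)|^2\,d\mu(g)\Big)^{1/2}.
\]
Square, use $(\lambda a+b)^2\leq\lambda a^2+b^2/(1-\lambda)$, and integrate over $f$. This gives
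\[
A\leq\lambda B+(1-\lambda)^{-1}D .
\]

Inequalities between positive semidefinite forms are preserved under tensor products. Put $T_j=A^{\otimes j}\otimes B^{\otimes(k-j)}$ and $D_j=B^{\otimes(j-1)}\otimes D\otimes B^{\otimes(k-j)}$. Then $T_j\leq\lambda T_{j-1}+(1-\lambda)^{-1}D_j$, and so
\[
A^{\otimes k}\leq\lambda^kB^{\otimes k}+\frac1{1-\lambda}\sum_{j=1}^k\lambda^{k-j}D_j .
\]
Averaging over cyclic permutations of the factors, we get
\begin{equation}\label{eq:forms}
A^{\otimes k}\leq\lambda^kB^{\otimes k}+\frac1{(1-\lambda)^2}\cdot\frac1k\sum_{j=1}^kD_j .
\end{equation}

Now let $\|z\|_\e\leq1$, so that $B^{\otimes k}(z)\leq1$. Let $f_j,g_j$ be independent with law $\mu$, and write $h_j=h_{f_j,g_j}$. Then $D_j(z)=\E|d_j|^2$, where
\[
d_j=z(f_1,\dots,f_{j-1},h_j,f_{j+1},\dots,f_k).
\]
For $\zeta\in\C$, evaluation at $x_{f_j}$ shows that $\|f_j-\zeta h_j\|\geq1$. By \eqref{eq:smooth}, it follows that $\|f_j+\zeta h_j\|\leq1+4K|\zeta|^{p'}$. If $\sum_j|c_j|^{p'}\leq1$, the polynomial
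\[
\zeta\mapsto z(f_1+\zeta c_1h_1,\dots,f_k+\zeta c_kh_k)
\]
is therefore bounded by $e^{4K}$ on the unit disc. Its derivative at $0$ is $\sum_jc_jd_j$, so Cauchy's estimate gives $(\sum_j|d_j|^p)^{1/p}\leq e^{4K}$. By H\"older's inequality,
\[
\frac1k\sum_jD_j(z)\leq e^{8K}k^{-2/p}.
\]
Insert this in \eqref{eq:forms}, and use $\lambda^k\leq1/(k(1-\lambda))$ and $p\geq2$.
\end{proof}

\section{Extension to infinite-dimensional spaces}

We now prove the results stated in the introduction, starting with \eqref{eq:main}.

\begin{thm}\label{thm:rank}
Let $n\geq2$ and $k\geq1$. Put $m=\min(n,k)$ if $\K=\R$, and $m=k$ if $\K=\C$. Every bounded operator $\phi$ of rank at most $n$ between Banach spaces over $\K$ satisfies
\[
\frac{\gamma_2^*(\phi)^k}{Cnm\log(2m)}\leq\|\phi^{\otimes k}\|_{\e\to\pi}\leq\gamma_2^*(\phi)^k .
\]
For the identity of $\K^n$, the ratio $\gamma_2^*(\phi)^k/\|\phi^{\otimes k}\|_{\e\to\pi}$ is at least $n$. If $\K=\C$, it is also at least $(1+k(n-1))/e$.
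\end{thm}

\begin{proof}
The sequence $\|\phi^{\otimes k}\|_{\e\to\pi}$ is supermultiplicative, so the upper bound follows from \eqref{eq:limit}.

Let $\alpha,\beta$ be as in \eqref{eq:trace}, and let $s_1,\dots,s_n$ be the singular values of $\beta\phi\alpha$. The operator $D_s$ is obtained by composing $\phi$ with contractions on both sides. Every sign tensor $z\in(\K^n)^{\otimes k}$ has $U_z(s)=(\sum_as_a)^k$. Hence, by \eqref{eq:diag},
\[
\|\phi^{\otimes k}\|_{\e\to\pi}\geq\|D_s^{\otimes k}\|_{\e\to\pi}\geq\frac{|\tr(\beta\phi\alpha)|^k}{\|z\|_\e^2}.
\]
Choose $z$ from \eqref{eq:random} or Proposition~\ref{prop:clifford}, and take the supremum over $\alpha$ and $\beta$.

For the identity, $\gamma_2^*(\phi)=n$ and $\|\phi^{\otimes k}\|_{\e\to\pi}=\sup\{\|z\|_h^2:\|z\|_\e\leq1\}$. This supremum is at most $n^{k-1}$, since fixing $k-1$ indices of $z$ leaves a vector of norm at most $1$. The last assertion is Theorem~\ref{thm:overlap}.
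\end{proof}

Taking logarithms gives \eqref{eq:rates}. For the complex lower bound, note that the maximum of $\log n$ and $\log(nk/2e)$ is at least $c\log(nk)$.

Next, let $\phi$ be a bounded operator between Hilbert spaces. Define $\sigma_m(\phi)$ as the supremum of the trace norms of its restrictions to subspaces of dimension at most $m$, and put
\[
N_k(\phi)=\sum_{m\geq1}\frac{\sigma_m(\phi)^k}{m^2}\in[0,\infty].
\]

\begin{thm}\label{thm:hilbert}
For every bounded operator $\phi$ between Hilbert spaces and every $k\geq2$,
\[
\max\Big(\|\phi\|^k,\frac{c\,N_k(\phi)}{k\log k}\Big)\leq\|\phi^{\otimes k}\|_{\e\to\pi}\leq
\begin{cases}N_k(\phi)&\text{if }\K=\R,\\[1mm]\|\phi\|^k+\frac{2e}{k}N_k(\phi)&\text{if }\K=\C.\end{cases}
\]
\end{thm}

\begin{proof}
Elementary tensors give the lower bound $\|\phi\|^k$. Each of $\|\phi\|$, $N_k(\phi)$ and $\|\phi^{\otimes k}\|_{\e\to\pi}$ is the supremum of the same quantity over restrictions to finite-dimensional subspaces. For the last one, this holds because the injective norm respects subspaces. Such a restriction and the diagonal operator of its singular values factor through each other by contractions, so Proposition~\ref{prop:diag} applies.
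\end{proof}

To prove \eqref{eq:convex}, we need to verify the strict inequality $\lambda<1$ in Proposition~\ref{prop:convex}.

\begin{lem}\label{lem:strict}
If $X$ is smooth and reflexive, and $u$ is a $2$-summing operator on $X$ of rank at least two, then $\|u\|<\pi_2(u)$.
\end{lem}

\begin{proof}
Suppose that $\|u\|=\pi_2(u)=1$, and let $\mu$ be a Pietsch measure. A $2$-summing operator is completely continuous \cite[Theorem~2.17]{DJT}, so $u$ attains its norm at a unit vector $x_0$. Then $|f(x_0)|=1$ for $\mu$-almost every $f$. By smoothness, almost every $f$ is a unimodular multiple of the functional $f_0$ norming $x_0$. Thus $\|ux\|\leq|f_0(x)|$ for all $x$, and $u$ has rank one.
\end{proof}

\begin{thm}\label{thm:convex}
Let $X,Y$ be complex Banach spaces such that $X$ and $Y^*$ are smooth, with moduli of convexity of power types $p$ and $q$ respectively. For every $2$-dominated operator $\phi:X\to Y$ of rank at least two, there is a constant $C_\phi$ such that
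\[
\|\phi^{\otimes k}\|_{\e\to\pi}\leq C_\phi\,k^{-\frac1p-\frac1q}\,\gamma_2^*(\phi)^k\qquad(k\geq1).
\]
\end{thm}

\begin{proof}
Normalize $\gamma_2^*(\phi)=1$. We first recall why an optimal factorization exists. Take weak$^*$ cluster points $\mu,\nu$ of the Pietsch measures of a minimizing sequence of factorizations. They satisfy
\[
|g(\phi x)|\leq\|x\|_{L^2(\mu)}\|g\|_{L^2(\nu)}\qquad(x\in X,\ g\in Y^*).
\]
Let $H$ be the closure of the image of $X$ in $L^2(\mu)$, and $u:X\to H$ the canonical map. Then $\phi=vu$ for a bounded operator $v:H\to Y$ with $\|v^*g\|\leq\|g\|_{L^2(\nu)}$. Hence $\pi_2(u)$ and $\pi_2(v^*)$ are at most $1$, and so both equal $1$. By Lemma~\ref{lem:strict}, $\lambda:=\max(\|u\|,\|v\|)<1$.

Choose $K$ such that $X$ is $(p,K)$-convex and $Y^*$ is $(q,K)$-convex, and put $M=2e^{4K}/(1-\lambda)$. Applying Proposition~\ref{prop:convex} to the finite-dimensional subspaces of $X$ gives $\|u^{\otimes k}\|_{\e\to h}\leq Mk^{-1/p}$. It remains to show that $\|v^{\otimes k}\|_{h\to\pi}\leq Mk^{-1/q}$.

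Fix a finite-dimensional subspace $H_0\subset H$ and a number $a>1$. We claim that there is a finite-dimensional space $Y_0$, with $v(H_0)\subset Y_0\subset Y$, such that the restriction $v_0:H_0\to Y_0$ satisfies $\pi_2(v_0^*)\leq a$. Otherwise, \eqref{eq:pi2} provides for every such $Y_0$ a contraction $\beta_{Y_0}:Y_0\to H_0$ with $\hs(\beta_{Y_0}v_0)>a$. A pointwise cluster point of this net is a contraction $\beta:Y\to H_0$ with $\hs(\beta v)\geq a$. This contradicts $\hs(\beta v)=\pi_2(v^*\beta^*)\leq1$.

The space $Y_0^*$ is $(q,K)$-convex, so Proposition~\ref{prop:convex} applies to $v_0^*/a$. By finite-dimensional duality, every $w\in H_0^{\otimes k}$ satisfies
\[
\|v^{\otimes k}w\|_\pi\leq\|v_0^{\otimes k}w\|_\pi\leq\|(v_0^*)^{\otimes k}\|_{\e\to h}\|w\|_h\leq a^kMk^{-1/q}\|w\|_h .
\]
Let $a\to1$. Since $H_0$ was arbitrary, the theorem follows with $C_\phi=M^2$.
\end{proof}

Theorems~\ref{thm:rank} and~\ref{thm:convex} together identify the second term in \eqref{eq:limit} when $p=q=2$.

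\begin{cor}
Let $X,Y$ be complex spaces such that $X$ and $Y^*$ are smooth with moduli of convexity of power type $2$, for instance $X=L^r$ and $Y=L^t$ with $1<r\leq2\leq t<\infty$. Every bounded operator $\phi:X\to Y$ of finite rank at least two satisfies
\[
\|\phi^{\otimes k}\|_{\e\to\pi}^{1/k}=\gamma_2^*(\phi)\Big(1-\frac{\log k}k+O_\phi\Big(\frac{\log\log k}k\Big)\Big).
\]
\end{cor}

\section{Discussion}

\subsection{Optimality of the hypotheses and exponents}

The exponent in Theorem~\ref{thm:convex} cannot be improved.

\begin{prop}
Let $n\geq2$ and $2\leq p,q<\infty$, and let $\iota:\ell_p^n\to\ell_{q'}^n$ be the formal identity between complex spaces. Then $\gamma_2^*(\iota)=n$. If $p,q>2$, then
\[
c\,n^kk^{-\frac1p-\frac1q}\leq\|\iota^{\otimes k}\|_{\e\to\pi}\leq C\,n^kk^{-\frac1p-\frac1q},
\]
with constants depending only on $n,p,q$. For each of $p,q$ that equals $2$, the same holds with an additional factor $(\log2k)^{-1/2}$ on the left.
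\end{prop}

\begin{proof}
Write $\|\cdot\|_{\e,p}$ for the injective norm on $(\ell_p^n)^{\otimes k}$. Pairing a sign tensor $\theta$ with itself gives
\[
\|\iota^{\otimes k}\|_{\e\to\pi}\geq\frac{n^k}{\|\theta\|_{\e,p}\|\theta\|_{\e,q}}.
\]
Lemmas~\ref{lem:random} and~\ref{lem:lp} bound both factors for the same $\theta$ with probability at least $1/2$. This proves the lower bounds. Expanding in the canonical basis gives $\|\iota^{\otimes k}\|_{\e\to\pi}\leq n^k$, so $\gamma_2^*(\iota)=n$ by \eqref{eq:limit}. The upper bound is now Theorem~\ref{thm:convex}.
\end{proof}

The finite rank hypothesis in the real case is also needed. For a trace class operator between Hilbert spaces, $\gamma_2^*(\phi)$ is the trace norm, by \eqref{eq:trace}. If the rank is infinite, then $\sigma_m(\phi)<\gamma_2^*(\phi)$ for all $m$. Dominated convergence and Theorem~\ref{thm:hilbert} then give $\|\phi^{\otimes k}\|_{\e\to\pi}=o(\gamma_2^*(\phi)^k)$. Thus, for a nonzero trace class operator between real Hilbert spaces, the two quantities have the same order exactly when the rank is finite.

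\subsection{Entanglement and open questions}\label{sec:open}

The geometric measure of entanglement of a unit vector $z\in(\C^2)^{\otimes k}$ is $-\log_2\|z\|_\e^2$. The standard upper bound is $k-1$, and \cite[Problem~8.27]{AS} asks whether $k-O(1)$ can be reached. Theorem~\ref{thm:overlap} gives the upper bound $k-\log_2(k+1)+\log_2e$. With \eqref{eq:random}, it shows that the maximal entanglement of $k$ qubits is
\[
k-\log_2k+O(\log\log k).
\]

The rates \eqref{eq:rates} are optimal, but two finer questions remain open. The first is whether the factor $\log k$ in the upper bound for $L_\C(n,k)$ is necessary. The second is the order of $\sup_kL_\R(n,k)$, which we place between $n$ and $n^2\log n$.

\appendix

\section{Random sign tensors}

We use two standard facts. First, let $T$ be a multilinear form on normed spaces $E_j$, and let $\sum_j\delta_j\leq1/2$. The unit ball of $E_j$ contains a $\delta_j$-net with at most $(3/\delta_j)^{\dim_\R E_j}$ points, and $\|T\|$ is at most twice the maximum of $|T|$ on the product of these nets.

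Second, if $\theta_i$ are independent uniform signs, $v\in\C^N$, $2\leq p<\infty$ and $t\geq1$, then
\begin{equation}\label{eq:tail}
\mathbf P\Big(\Big|\sum_i\theta_iv_i\Big|>3t^{1/p}\|v\|_{p'}\Big)\leq4e^{-t}
\end{equation}
(compare \cite{MS}). Indeed, let $\|v\|_{p'}=1$. The coordinates of modulus greater than $t^{-1/p'}$ have $\ell_1$ norm at most $t^{1/p}$. The others have $\ell_2$ norm at most $t^{1/2-1/p'}$, and we apply Hoeffding's inequality to their real and imaginary parts.

\begin{lem}\label{lem:random}
Let $\Phi:(\K^n)^k\to\K^N$ be a $k$-linear map of norm at most $1$. With probability at least $7/8$, the form $\sum_i\theta_i\Phi(\cdot)_i$ has norm at most $C\sqrt{nk\log(2k)}$.
\end{lem}

\begin{proof}
Take $\delta_j=1/(2k)$. Apply \eqref{eq:tail} with $p=2$ and $t=2nk\log(6k)+4$ at each point of the product net, and use a union bound.
\end{proof}

The choice $\Phi(x)=x_1\otimes\dots\otimes x_k$ gives \eqref{eq:random}. For $p>2$, the logarithm disappears.

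\begin{lem}\label{lem:lp}
Let $2<p<\infty$. With probability at least $3/4$, a uniformly random sign tensor $\theta\in(\C^n)^{\otimes k}$ satisfies $\|\theta\|_{\e,p}\leq C_{n,p}\,k^{1/p}$.
\end{lem}

\begin{proof}
Constants may depend on $n$ and $p$, and we may assume that $k$ is large. Put $r=p'$, $\kappa=1/r-1/2>0$ and $d_0=\lceil4/\kappa\rceil$. By Lemma~\ref{lem:random}, with probability at least $7/8$ we have
\begin{equation}\label{eq:crude}
|\theta(x_1,\dots,x_k)|\leq Ck\prod_j\|x_j\|_2\qquad\text{for all }x_j\in\C^n .
\end{equation}

We need a second event. Fix $J\subset[k]$ with $|J|\leq k^{2/3}$, indices $a=(a_j)_{j\notin J}$ in $[n]$, and $0\leq d\leq d_0$. Let $W$ be the space of families $(w_j)_{j\notin J}$ in $\C^n$ with $w_j(a_j)=0$, equipped with the $\ell_r$ norm of all coordinates. Define a multilinear form on $(\ell_r^n)^J\times W^d$ by
\[
T_{J,a,d}\big((x_j)_{j\in J},w^1,\dots,w^d\big)=\sum_{j_1,\dots,j_d\notin J\text{ distinct}}\theta(y_1,\dots,y_k),
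\]
where $y_j=x_j$ for $j\in J$, $y_{j_l}=w^l_{j_l}$ for $l\leq d$, and $y_j=e_{a_j}$ otherwise. On the product of the unit balls, its value is $\sum_i\theta_iv_i$ with $\|v\|_r\leq d!$. This is because the tensors $y_1\otimes\dots\otimes y_k$ corresponding to a given relative order of $j_1,\dots,j_d$ have disjoint supports.

Use nets of precision $1/(4k)$ for the $x_j$ and $1/(4d_0)$ for the $w^l$. Counting all choices of $J,a,d$, the total number of points is at most
\[
(d_0+1)(2n)^k(12k)^{2nk^{2/3}}(12d_0)^{2nkd_0}\leq e^{Ck}.
\]
By \eqref{eq:tail}, with probability at least $7/8$ all the forms $T_{J,a,d}$ have norm at most $Ck^{1/p}$. Assume from now on that both events hold.

We must bound $|\theta(x_1,\dots,x_k)|$ by $Ck^{1/p}\prod_j\|x_j\|_r$. By homogeneity, we may write $x_j=e_{a_j}+w_j$ with $w_j(a_j)=0$ and $\|w_j\|_\infty\leq1$. Put $\rho_j=\|w_j\|_r^r\leq n-1$ and $\Pi=\prod_j(1+\rho_j)$. Since $\|x_j\|_2^2\leq1+\rho_j=\|x_j\|_r^r$, we have
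\[
\prod_j\|x_j\|_2\leq\Pi^{-\kappa}\prod_j\|x_j\|_r .
\]
If $\Pi^\kappa\geq k$, then \eqref{eq:crude} suffices. Otherwise $\sum_j\rho_j\leq n\log\Pi\leq C\log k$. For large $k$, the set $J=\{j:\rho_j>k^{-1/2}\}$ then has at most $k^{2/3}$ elements, and
\[
\sum_{j\notin J}\|w_j\|_2^2\leq\sum_{j\notin J}\rho_j^{2/r}\leq Ck^{-\kappa}\log k\leq k^{-\kappa/2}.
\]
Let $P(\zeta)=\sum_dc_d\zeta^d$ be the value of $\theta$ when $x_j$ is replaced by $e_{a_j}+\zeta w_j$ for all $j\notin J$. Set $M=\prod_{j\in J}\|x_j\|_r$. By \eqref{eq:crude}, $|P|\leq CkM$ on the circle $|\zeta|=k^{\kappa/4}$. Cauchy's estimates give $\sum_{d>d_0}|c_d|\leq CM$.

For $d\leq d_0$, we have $d!\,c_d=T_{J,a,d}((x_j)_{j\in J},w,\dots,w)$ with $w=(w_j)_{j\notin J}$. Writing $R=\sum_{j\notin J}\rho_j$, we get
\[
|c_d|\leq Ck^{1/p}MR^{d/r}\leq Ck^{1/p}Me^{R/(2r)}\leq Ck^{1/p}\prod_{j=1}^k\|x_j\|_r ,
\]
since $e^{\rho/2}\leq1+\rho$ on $[0,1]$. Summing over $d$ bounds $P(1)=\theta(x_1,\dots,x_k)$ as required.
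\end{proof}

\end{document}
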